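\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Dynamics of closed singularities by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that, near a closed shrinker that is not round, every hypersurface outside a graph of positive codimension flows away from the shrinker and from all of its translates, rotations and dilations. We give a short proof that does not linearize the flow. If two nested flows both stayed close to similar copies of the shrinker, then the region bounded by the shrinker would contain copies of itself of every smaller size. This happens only for the round sphere. The exceptional set is therefore unordered, and an unordered set lies in a Lipschitz graph.
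\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow (MCF) moves hypersurfaces $M_t\subset\RR^{n+1}$ with velocity $-H\,\nn$, where $\nn$ is the outward unit normal and $H=\dv\nn$. A closed hypersurface becomes singular in finite time, and the singularities are modeled on shrinkers, \cite{H2}. A hypersurface $\Sigma$ is a shrinker if $\sqrt{-t}\,\Sigma$ is a MCF or, equivalently, if
\begin{equation}\label{e:shrinker}
H=\frac{\langle x,\nn\rangle}{2}\, .
\end{equation}
If $M_t$ is a MCF that starts at time $-1$, then $N_\tau=\e^{\tau/2}\,M_{-\e^{-\tau}}$ starts at the same hypersurface and solves the rescaled MCF equation
\begin{equation}\label{e:rmcf}
x_\tau=\left(\frac{\langle x,\nn\rangle}{2}-H\right)\nn\, .
\end{equation}
The shrinkers are the fixed points of this equation.

There are closed embedded shrinkers besides the round sphere, such as Angenent's torus, \cite{A}. Colding and Minicozzi showed in \cite{CM1} that all of these are unstable. In \cite{CM2} they showed that most nearby hypersurfaces flow away, even modulo rigid motions and dilations. Their proof uses a cone condition built from the spectrum of the linearized flow, Sobolev estimates for the nonlinearity, an analysis of the action of rotations, and a balancing map for translations and dilations. We will see that the comparison principle can take the place of all four.

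\subsection{Dynamics near a closed shrinker}

Fix a smooth closed embedded shrinker\footnote{Such a $\Sigma$ is connected. Two components would generate disjoint flows that both shrink to the origin at time $0$, whereas the distance between disjoint closed flows never decreases.} $\Sigma$ and let $E=C^{2,\alpha}(\Sigma)$. We identify a small function $v\in E$ with its normal graph
\begin{equation}
\Sigma_v=\{p+v(p)\,\nn(p)\mid p\in\Sigma\}\, .
\end{equation}
Let $\cG$ be the conformal linear group. It consists of the similarities
\begin{equation}
g(x)=a+r\,R\,x\, ,\qquad a\in\RR^{n+1},\quad r>0,\quad R\in O(n+1)\, ,
\end{equation}
and we call $r$ the ratio of $g$. The orbit $\cG(\cO)$ of a small neighborhood $\cO$ of $0\in E$ is the set of hypersurfaces $g(\Sigma_v)$ with $g\in\cG$ and $v\in\cO$.

\begin{Thm}\label{t:main}
Let $\Sigma^n\subset\RR^{n+1}$ be a smooth closed embedded shrinker other than the round sphere. Then there are an open neighborhood $\cO$ of $\Sigma$ and a set $W\subset\cO$ with the following properties:
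\begin{enumerate}
\item $W$ lies in the graph of a Lipschitz map $u:E_2\to E_1$, where $E=E_1\oplus E_2$ and $\dim E_1=1$.
\item For each $v\in\cO\setminus W$, the rescaled MCF starting at $v$ leaves $\cO$, and the MCF starting at $v$ leaves the orbit $\cG(\cO)$ before its first singular time.
\end{enumerate}
\end{Thm}

This gives the main theorem of \cite{CM2}, where (1) is stated with $\dim E_1>0$ and $u$ continuous. The orbit is invariant under rescaling, so (2) says that the rescaled flow also leaves the orbit, provided that the rescaling follows $M_t$ up to its first singular time $T$. This is the case for \eqref{e:rmcf} when $T\le0$. It is also the case for the flow used in the proof in \cite{CM2}, whose center and scale are readjusted after each unit of time. The statement in \cite{CM2} has to be read in this way: if the center is frozen and $T>0$ is allowed, then the assertion about the orbit fails on an open set. Appendix \ref{a:center} explains both points.

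The line $E_1$ can be spanned by any positive function, and $E_2$ can be any closed complement. For instance, $E_1$ can be the lowest eigenspace of the second variation operator and $E_2$ its Gaussian orthogonal complement. The proof in \cite{CM2} takes $E_1$ to be the sum of all eigenspaces with eigenvalue below $-1$, which may be larger. That choice is not part of the statement there, and our argument does not recover it.

Several earlier results are related to Theorem \ref{t:main}. By Huisken, \cite{H1}, hypersurfaces near the round sphere shrink to round points, so the sphere must be excluded. Epstein and Weinstein, \cite{EW}, constructed stable manifolds for shrinking curves, and \cite{CM3} shows that a flow which leaves the orbit of a neighborhood of $\Sigma$ does not return to the orbit of a smaller one. Chodosh, Choi, Mantoulidis and Schulze, \cite{CCMS1}, \cite{CCMS2}, used one-sided perturbations of the initial hypersurface to avoid unstable singularities. Sun and Xue, \cite{SX}, avoided closed unstable singularities using a Li--Yau estimate and invariant cones about the lowest eigenfunction.

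The idea of comparing a flow with a one-sided perturbation is taken from these last three papers. The closest is \cite{CCMS2}: the second step in the proof of Proposition \ref{p:static} below is the compact case of the argument for proposition 2.2 there. That unordered sets are Lipschitz graphs is a standard observation in monotone dynamics; see Hirsch, \cite{Hi}, and Tak\'a\v{c}, \cite{T}. What we add is the passage from a pair of flows to a pair of nested copies of $\Sigma$, and from such copies to the situation of \cite{CCMS2}. This needs no tangent flows, weak solutions or monotonicity formula.

\subsection{The idea of the proof}

A flow that stays near the orbit of $\Sigma$ can only end by shrinking to a point. If one such flow starts strictly inside another, then the inner one disappears first. The ratio of their diameters begins close to $1$ and tends to $0$, so it takes every value in between. At each time both flows look like copies of $\Sigma$. Hence a copy of $\Sigma$ of any smaller size nearly fits inside $\Sigma$, and we will show that this forces $\Sigma$ to be round.

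We never need to know where the two copies are centered or how they are rotated. One lies inside the other, and this alone gives the compactness needed to deal with the non-compact group $\cG$.

\section{Nested copies of a shrinker}

In this section, we show that the compact region $K$ bounded by a non-round shrinker $\Sigma$ cannot contain a slightly smaller copy of itself.

\subsection{Three classical facts}

The proof of Theorem \ref{t:main} relies only on the following results about MCF and shrinkers.

\begin{enumerate}
\item[(F1)] \emph{Existence.} A closed embedded $C^{2,\alpha}$ hypersurface is the initial value of a unique maximal MCF $M_t$, $t\in[-1,T)$, with $T<\infty$. The flow is embedded, continuous up to $t=-1$ and smooth for $t>-1$. Its second fundamental form $A$ is unbounded as $t\to T$. See \cite{H1} and chapters 1 and 2 of \cite{M}, and \cite{L} for the Schauder theory.

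\item[(F2)] \emph{Comparison.} Let $\Omega_t$ and $\Omega_t'$ be the compact regions bounded by two closed connected embedded MCFs. If $\Omega_t\subset\Omega_t'$ at the initial time, then this holds as long as both flows exist. See section 2.2 of \cite{M}. The boundaries may touch; that case follows from the disjoint one by approximating the inner region from inside.

\item[(F3)] \emph{Mean convex shrinkers.} A smooth closed embedded shrinker with $H\ge0$ is a round sphere. This is theorem 4.1 in \cite{H2} for $n\ge2$, and is due to \cite{AL} for $n=1$.
\end{enumerate}

\subsection{Copies of nearly the same size}

The next proposition is where the round sphere is singled out.

\begin{Pro}\label{p:static}
Suppose that $g_i(K)\subset K$ for a sequence $g_i\in\cG$ with ratios $r_i<1$ and $r_i\to1$. Then $\Sigma$ is a round sphere.
\end{Pro}

\begin{proof}
{\bf Step 1: Flowing the inclusions.} Write $g_i(x)=a_i+r_i\,R_i\,x$. Both $K$ and $g_i(K)$ shrink self-similarly under MCF. Starting the two flows at time $0$, (F2) gives
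\begin{equation}
a_i+\sqrt{r_i^2-t}\;R_i\,K\subset\sqrt{1-t}\;K\qquad\text{for }0\le t<r_i^2\, .
\end{equation}
Divide by $\sqrt{1-t}$ and set
\[
s=\sqrt{\frac{1-r_i^2}{1-t}}\, ,\qquad b_i=\frac{a_i}{\sqrt{1-r_i^2}}\, .
\]
The inclusion becomes
\begin{equation}
s\,b_i+\sqrt{1-s^2}\;R_i\,K\subset K\qquad\text{for }\sqrt{1-r_i^2}\le s<1\, .
\end{equation}
Letting $s\to1$ shows that $b_i\in K$. After passing to a subsequence, we therefore have $b_i\to b$ and $R_i\to R\in O(n+1)$. Since $K$ is closed and $r_i\to1$, we get $s\,b+\sqrt{1-s^2}\,R\,K\subset K$ for all $s\in(0,1)$.

Letting $s\to0$ gives $R\,K\subset K$. These two compact sets have equal volume and $K$ is the closure of its interior, so $R\,K=K$. Thus
\begin{equation}\label{e:family}
s\,b+\sqrt{1-s^2}\;K\subset K\qquad\text{for }0<s<1\, .
\end{equation}

{\bf Step 2: Mean convexity.} Choose $x\in K$ to maximize $\langle x,b\rangle$. By \eqref{e:family},
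\begin{equation}
s\,|b|^2+\sqrt{1-s^2}\,\langle x,b\rangle\le\langle x,b\rangle\, .
\end{equation}
Since $1-\sqrt{1-s^2}=O(s^2)$, dividing by $s$ and letting $s\to0$ gives $b=0$. Now \eqref{e:family} says that $\lambda\,K\subset K$ for all $\lambda\in(0,1)$. It follows that $\langle x,\nn\rangle\ge0$ on $\Sigma$. By \eqref{e:shrinker} we have $H\ge0$, and (F3) applies.
\end{proof}

\section{Flows that stay near the orbit}

In this section, we show that the exceptional set is unordered and then deduce the theorem.

Let $B_\epsilon$ be the open ball of radius $\epsilon$ about $0$ in $E$. Fix $\epsilon_0>0$ and $C$ so that, for $v\in B_{\epsilon_0}$, the graph $M=\Sigma_v$ lies in a tubular neighborhood of $\Sigma$ and satisfies
\begin{equation}\label{e:curv}
\diam(M)\,\max_M|A|\le C\, .
\end{equation}
This bound is invariant under $\cG$, so it holds for every $M\in\cG(B_{\epsilon_0})$.

Let $K_v$ be the compact region bounded by $\Sigma_v$. Then $K_v\to K$ in the Hausdorff distance as $v\to0$. We write $v<w$ if $v(p)<w(p)$ for every $p\in\Sigma$; in this case $K_v$ lies in the interior of $K_w$.

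For $\epsilon\le\epsilon_0$, let $W_\epsilon$ be the set of $v\in B_\epsilon$ whose maximal MCF, starting from $M_{-1}=\Sigma_v$, satisfies
\begin{equation}
M_t\in\cG(B_\epsilon)\qquad\text{for all }t\in[-1,T)\, .
\end{equation}
Note that $0\in W_\epsilon$.

\begin{Pro}\label{p:unordered}
If $\Sigma$ is not a round sphere, then there is an $\epsilon\in(0,\epsilon_0]$ for which no two elements $v,w\in W_\epsilon$ satisfy $v<w$.
\end{Pro}

The proposition will follow from the next lemma, which turns an ordered pair into nested regions with a prescribed ratio of diameters.

\begin{Lem}\label{l:ratio}
Suppose that $v,w\in W_\epsilon$ and $v<w$. If $0<r<\diam K_v/\diam K_w$, then there are $\bar v,\bar w\in B_\epsilon$ and $g\in\cG$ with
\begin{equation}
g(K_{\bar v})\subset K_{\bar w}\qquad\text{and}\qquad\diam g(K_{\bar v})=r\,\diam K_{\bar w}\, .
\end{equation}
\end{Lem}

\begin{proof}
Let $\Omega_t$ and $\Omega_t'$ be the regions bounded by the flows starting at $v$ and $w$, and let $T$ and $T'$ be their maximal times. By (F1) and \eqref{e:curv},
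\begin{equation}\label{e:extinct}
\liminf_{t\to T}\,\diam\Omega_t=0\qquad\text{and}\qquad\liminf_{t\to T'}\,\diam\Omega_t'=0\, .
\end{equation}
Since $v<w$, there is a $d>0$ so that $K_v+y\subset K_w$ whenever $|y|\le d$. Applying (F2) to each of these translates gives $\Omega_t+y\subset\Omega_t'$ for $|y|\le d$. In particular,
\begin{equation}\label{e:gap}
\Omega_t\subset\Omega_t'\quad\text{and}\quad\diam\Omega_t'\ge2d\qquad\text{for }t<\min\{T,T'\}\, .
\end{equation}
Together with \eqref{e:extinct}, this forces $T<T'$.

The function $\diam\Omega_t/\diam\Omega_t'$ is therefore continuous on $[-1,T)$. It starts above $r$, and its infimum is $0$ by \eqref{e:extinct} and \eqref{e:gap}. Hence it equals $r$ at some time $t$. By the definition of $W_\epsilon$, at that time we have $\Omega_t=g_1(K_{\bar v})$ and $\Omega_t'=g_2(K_{\bar w})$ for some $g_1,g_2\in\cG$ and $\bar v,\bar w\in B_\epsilon$. Take $g=g_2^{-1}\circ g_1$.
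\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unordered}]
Suppose instead that there are $\epsilon_i\to0$ and $v_i<w_i$ in $W_{\epsilon_i}$. Fix any $r\in(0,1)$. Since $\diam K_{v_i}/\diam K_{w_i}\to1$, Lemma \ref{l:ratio} applies for large $i$. It gives $\bar v_i,\bar w_i\to0$ and $g_i\in\cG$ with
\begin{equation}\label{e:nested}
g_i(K_{\bar v_i})\subset K_{\bar w_i}\, ,
\end{equation}
where the ratio of $g_i$ is $r\,\diam K_{\bar w_i}/\diam K_{\bar v_i}$. These ratios tend to $r$. The translation parts of the $g_i$ are bounded by \eqref{e:nested}, because $K_{\bar v_i}$ and $K_{\bar w_i}$ lie in a fixed ball. A subsequence of the $g_i$ thus converges to some $g\in\cG$ of ratio $r$, and \eqref{e:nested} gives $g(K)\subset K$ in the limit.

Since $r\in(0,1)$ was arbitrary, Proposition \ref{p:static} shows that $\Sigma$ is a round sphere. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{t:main}}

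\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\epsilon$ from Proposition \ref{p:unordered} and set $\cO=B_\epsilon$ and $W=W_\epsilon$.

{\bf The graph.} Fix a positive function $\phi\in E$, for example $\phi\equiv1$. Let $E_1=\RR\,\phi$ and let $E_2$ be a closed complement. The norm $|f|_\phi=\max_\Sigma(|f|/\phi)$ is bounded by a constant times the $C^{2,\alpha}$ norm.

Suppose that $f+c\,\phi$ and $f'+c'\,\phi$ are in $W$, where $f,f'\in E_2$. Then
\begin{equation}\label{e:lip}
|c-c'|\le|f-f'|_\phi\, ,
\end{equation}
since otherwise one of the two functions would be strictly less than the other everywhere. Following McShane, \cite{Mc}, define for $f\in E_2$
\begin{equation}
U(f)=\inf\,\{\,c'+|f-f'|_\phi\mid f'\in E_2,\ f'+c'\,\phi\in W\,\}\, .
\end{equation}
Since $0\in W$, the infimum is over a nonempty set, and \eqref{e:lip} gives $c'\ge-|f'|_\phi$. Hence $U(f)\ge-|f|_\phi$, and $U$ is finite. As an infimum of $1$-Lipschitz functions for $|\cdot|_\phi$, it is $1$-Lipschitz for $|\cdot|_\phi$. By \eqref{e:lip}, $U(f)=c$ whenever $f+c\,\phi\in W$. Thus $u(f)=U(f)\,\phi$ is a Lipschitz map from $E_2$ to $E_1$ whose graph contains $W$. This proves (1).

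{\bf Leaving the neighborhood and its orbit.} Let $v\in\cO\setminus W$. By the definition of $W$, the MCF $M_t$ starting at $v$ is outside $\cG(\cO)$ at some time before $T$.

Suppose that the rescaled MCF $N_\tau$ never leaves $\cO$. Then $M_t\in\sqrt{-t}\,\cO\subset\cG(\cO)$ for all $t<\min\{T,0\}$, so we must have $T>0$. But then $\diam M_t\le C'\sqrt{-t}$ for all $t<0$, and the smooth hypersurface $M_0$ would be a point. This contradiction proves (2).
\end{proof}

\appendix

\section{The center of the rescaled flow}\label{a:center}

In this appendix, we justify the reading of the theorem of \cite{CM2} given in the introduction. Nothing here is used above. We need the standard continuous dependence on initial data from parabolic Schauder theory, \cite{L}:
\begin{enumerate}
\item[(F4)] Given a neighborhood $\cO$ of $0\in E$ and $L<\infty$, the solution of \eqref{e:rmcf} starting at any $v$ close enough to $0$ exists and lies in $\cO$ for $\tau\in[0,L]$.
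\end{enumerate}

\subsection{A frozen center}

If $T>0$, then $N_\tau$ records only the part of the MCF with $t<0$, and $\diam N_\tau\to\infty$. The next lemma shows that this can happen inside the orbit for an open set of initial data. No graph over $E_2$ contains an open set when $\dim E_1>0$, so the assertion about the orbit cannot hold with a frozen center.

\begin{Lem}
Every neighborhood $\cO$ of $0\in E$ contains a nonempty open set of functions $v$ for which the solution of \eqref{e:rmcf} starting at $v$ exists and lies in $\cG(\cO)$ for all $\tau\ge0$.
\end{Lem}

\begin{proof}
Choose $\lambda>1$ so that $\lambda\,\Sigma$ is in the interior of $\cO$, and define $L$ by $1-\e^{-L}=\lambda^{-2}$. If $\Sigma_v$ is close enough to $\lambda\,\Sigma$, then (F4) shows that the rescaled MCF starting at $\lambda^{-1}\,\Sigma_v$ lies in $\cO$ for $\tau\in[0,L]$. So the MCF starting at $\lambda^{-1}\,\Sigma_v$ lies in $\cG(\cO)$ for an interval of time of length $\lambda^{-2}$. By parabolic scaling, the MCF with $M_{-1}=\Sigma_v$ lies in $\cG(\cO)$ for $t\in[-1,0]$. Each $N_\tau$ is a dilation of one of these hypersurfaces.
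\end{proof}

\subsection{A readjusted center}

The map iterated in section 7 of \cite{CM2} is the time one map of \eqref{e:rmcf} followed by a translation and a dilation. The exceptional set there consists of those $v\in B_s$ all of whose iterates lie, up to a rotation, in $\overline{B_s}$, where $s$ is small.

For small $s$, every such $v$ belongs to our set $W$. Indeed, the $k$-th iterate is similar to $M_{t_k}$ for an increasing sequence of times $t_k$ with $t_0=-1$. By (F4), $M_t\in\cG(\cO)$ for $t\in[t_k,t_{k+1}]$, and $\diam M_{t_{k+1}}/\diam M_{t_k}$ is close to $\e^{-1/2}$. The diameters tend to zero, so $t_k\to T$ and $v\in W$. Thus the graph in Theorem \ref{t:main} contains the exceptional set of \cite{CM2}.

\end{document}
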